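\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\hur}{\operatorname{hur}}
\newcommand{\wb}{\mathsf{w}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher Holonomy and Lipschitz Homotopy]{Higher Holonomy and the Lipschitz Homotopy Groups of the Heisenberg Groups}
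\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz homotopy group $\pi_k^{\Lip}(\Hei^n)$ of the Heisenberg group is uncountable whenever $k\geq n\geq 2$ and $k$ is congruent to $1$ or $2$ modulo $n-1$. This determines exactly which Lipschitz homotopy groups of $\Hei^2$ and $\Hei^3$ vanish, and it gives infinitely many non-vanishing degrees for every $n\geq 2$. The main tool is the higher holonomy of graded connections that are not flat, but whose curvature pulls back to zero along Lipschitz maps. It shows that Whitehead products generate a free graded Lie algebra in the rational Lipschitz homotopy groups. To detect torsion, we refine this holonomy so that it takes values in the homotopy groups of spheres. Finally, we give applications to H\"older and Sobolev maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Although the first Heisenberg group $\Hei^1$ is homeomorphic to $\R^3$, a closed horizontal curve in it will in general not bound a Lipschitz disc. Holonomy explains why, in three steps:
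\begin{enumerate}
\item a Lipschitz map into $\Hei^1$ has rank at most one almost everywhere, so it pulls back the curvature of any connection on $\R^3$ to zero,
\item by Stokes's theorem, holonomy is then invariant under Lipschitz homotopies of loops,
\item a connection can be chosen with non-trivial holonomy around a given embedded loop.
\end{enumerate}
The connection has to be curved, since $\R^3$ is simply connected.

What happens for spheres of higher dimension in the higher Heisenberg groups $\Hei^n$? The Lipschitz homotopy groups $\pi_k^{\Lip}(\Hei^n)$ were introduced by DeJarnette, Haj\l asz, Lukyanenko and Tyson \cite{DHLT}, and the basic problem since then has been to decide which of them vanish. They vanish for $k<n$ \cite{Gr,WY1}, and for $n=1$ and $k\geq 2$ \cite{WY2}. They do not vanish for $k=n$ \cite{BF,DHLT}, for $k=2n-1$ with $n$ even \cite{HST}, or for $k=n+1$ with $n\geq 2$ \cite{Ha}. As far as we know, no other case has been decided. In particular, the problem has been open for $\Hei^2$ in all degrees $k\geq 4$ and for $\Hei^3$ in all degrees $k\geq 5$.

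Our main result settles it for these two groups.

\begin{introthm}[cf. Corollary \ref{cor:free} and Theorem \ref{thm:torsion}]\label{thmA}
Let $n\geq 2$ and $j\geq 1$, and set $m=j(n-1)+1$.
\begin{enumerate}
\item The group $\pi_m^{\Lip}(\Hei^n)$ contains a free abelian group of rank $2^{\aleph_0}$.
\item If $m\geq 3$, then $\pi_{m+1}^{\Lip}(\Hei^n)$ contains a $\Z/2$-vector space of dimension $2^{\aleph_0}$.
\end{enumerate}
In particular, for $n=2$ and $n=3$ we have $\pi_k^{\Lip}(\Hei^n)=0$ if and only if $k<n$.
\end{introthm}

Thus the vanishing of the higher groups of $\Hei^1$ has no analogue for any other $n$. For $n\geq 4$ our answer is not complete: we do not decide the degrees $k>n$ outside these two progressions.

We prove Theorem \ref{thmA} by running the three steps above for connections on graded vector bundles. The idea comes from Holtrop and Pedregal \cite{HP}. They extend higher holonomy, which is built from Chen's iterated integrals \cite{Ch}, to graded connections that need not be flat. Their non-abelian Stokes's theorem expresses the failure of homotopy invariance as an iterated integral with one factor of curvature. This suits our problem. Flat connections detect no spheres in the contractible space $\Hei^n$, but a connection made of $n$-forms has its curvature in degrees greater than $n$, where Lipschitz maps do not see it. The argument uses nothing else about $\Hei^n$.

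\begin{introthm}[cf. Theorem \ref{thm:rational}]\label{thmB}
Let $X$ be a purely $(n+1)$-unrectifiable metric space, with $n\geq 2$. If finitely many based Lipschitz $n$-spheres in $X$ are independent, in the sense of Definition \ref{def:independent}, then the map
\[
\pi_k(S^n\vee\dots\vee S^n)\otimes\Q\longrightarrow\pi_k^{\Lip}(X)\otimes\Q
\]
that they induce is injective for all $k\geq 2$.
\end{introthm}

For a single sphere in $\Hei^n$, the source is non-zero in at most two degrees, and one recovers the results of \cite{BF,HST}. The proof in \cite{HST} combines the rank bound with Whitehead's integral formula for the Hopf invariant, and it is the closest predecessor of Theorem \ref{thmB}. Holonomy also appears as an invariant of homotopies of low rank in the theory of thin homotopy \cite{Ka,BL}.

Real-valued holonomy cannot detect the classes in the second part of Theorem \ref{thmA}. For these we concentrate the curvature on Legendrian planes, so that an iterated integral becomes the degree of a map to a sphere, and we keep the homotopy class of that map. This is a version of the geometric Hopf invariants of \cite{BS,KS}. A Sard-type lemma shows that the curvature terms in Stokes's theorem are then generically absent. In its simplest case, the lemma says that certain Lipschitz maps miss a generic Legendrian. This idea goes back to Gromov \cite{Gr} and underlies Haj\l asz's result \cite{Ha}. The refined holonomy is stable under uniform perturbations, which has the following consequences.

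\begin{introthm}[cf. Corollaries \ref{cor:holder} and \ref{cor:sobolev}]\label{thmC}
Let $n\geq 2$.
\begin{enumerate}
\item For all $j\geq 1$ and $\frac{jn+1}{jn+2}<\alpha\leq 1$, the $\alpha$-H\"older homotopy group $\pi^\alpha_{j(n-1)+1}(\Hei^n)$ is non-zero.
\item If $n<p<d$, $p\notin\Z$ and $\lfloor p\rfloor\equiv 1$ or $2$ modulo $n-1$, then Lipschitz maps are not dense in $W^{1,p}(B^d,\Hei^n)$.
\end{enumerate}
\end{introthm}

The first statement extends results of \cite{HMS} in the degrees $n$ and, for even $n$, $2n-1$. Non-density was proved in \cite{DHLT} for $n\leq p<n+1$, and in \cite{HST} for $2n-1\leq p<2n$ with $n$ even.

The paper is arranged as follows. Section \ref{sect:prelim} collects what we need about Lipschitz homotopy and the Heisenberg groups. In Section \ref{sect:holonomy}, we define higher holonomy along Lipschitz maps and prove Theorem \ref{thmB}. In Section \ref{sect:refined}, we construct the refined holonomy and complete the proof of Theorem \ref{thmA}. In Section \ref{sect:consequences}, we prove Theorem \ref{thmC} and explain why the construction stops at two progressions.

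\section{Lipschitz homotopy and the Heisenberg groups}\label{sect:prelim}

Throughout the paper $n\geq 2$ and $j\geq 1$ are integers, $m:=j(n-1)+1$ and $I:=[0,1]$. We write
\[
\Delta^j:=\{t\in\R^j: 0\leq t_1\leq\dots\leq t_j\leq 1\}.
\]

\subsection{Lipschitz homotopy groups}

\begin{definition}
Let $(X,*)$ be a pointed metric space. The \textbf{Lipschitz homotopy group} $\pi_k^{\Lip}(X)$ consists of the Lipschitz maps $(I^k,\partial I^k)\to(X,*)$ modulo Lipschitz homotopies relative to $\partial I^k$. Using $\alpha$-H\"older maps and homotopies instead, we get the \textbf{H\"older homotopy group} $\pi_k^\alpha(X)$.
\end{definition}

Let $W$ be a finite wedge of round $n$-spheres, with inclusions $\iota_a:S^n\to W$. It is bi-Lipschitz to a finite polyhedron, and hence a Lipschitz neighborhood retract. So a continuous map from a compact polyhedron to $W$ that is Lipschitz on a subpolyhedron can be deformed, relative to the latter, to a Lipschitz map. In particular $\pi_k^{\Lip}(W)=\pi_k(W)$, and a based Lipschitz map $\phi:W\to X$ induces a homomorphism
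\[
\phi_*:\pi_k(W)\longrightarrow\pi_k^{\Lip}(X).
\]

We regard a map $f:(I^k,\partial I^k)\to(X,*)$ as a family of loops $f(v,\cdot)$, with $v\in I^{k-1}$. This gives the Hurewicz map
\[
\hur:\pi_k(W)\cong\pi_{k-1}(\Omega W)\longrightarrow H_{k-1}(\Omega W).
\]
Set $u_a:=\hur(\iota_a)$. We use three classical results, see \cite[Ch.~VII and X]{Wh} and \cite[Appendix]{MM}.
\begin{itemize}
\item[(T1)] (Bott--Samelson) Under concatenation of loops, $H_*(\Omega W)$ is the free associative ring on the $u_a$.
\item[(T2)] (Samelson) Up to sign, $\hur$ takes Whitehead products to graded commutators.
\item[(T3)] (Milnor--Moore) The kernel of $\hur$ is torsion.
\end{itemize}
For classes $\xi_1,\dots,\xi_j$ of degree $n$, we denote their iterated Whitehead product, of degree $m$, by
\[
\wb(\xi_1,\dots,\xi_j):=[\xi_1,[\xi_2,\dots,[\xi_{j-1},\xi_j]\dots]],\qquad \wb(\xi_1):=\xi_1.
\]
By (T2) and induction on $j$, there are integers $n_\sigma$, indexed by the permutations $\sigma$, with
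\begin{equation}\label{eq:bracket}
\hur\wb(\iota_1,\dots,\iota_j)=\pm u_1\cdots u_j+\sum_{\sigma\neq\mathrm{id}}n_\sigma\,u_{\sigma(1)}\cdots u_{\sigma(j)}.
\end{equation}

\subsection{The Heisenberg groups}

\begin{definition}
The \textbf{Heisenberg group} $\Hei^n$ is $\R^n\times\R^n\times\R$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+y\cdot x'),
\]
based at the origin. A map into $\Hei^n$ is \textbf{horizontal} if $dz=y\cdot dx$ along it. The distance between two points is the infimum of the lengths of the $(x,y)$-projections of the horizontal curves joining them. The \textbf{front projection} is
\[
\Pi:\Hei^n\to\R^{n+1},\qquad \Pi(x,y,z):=(x,z).
\]
\end{definition}

Left translations are isometries, and the dilation $(x,y,z)\mapsto(rx,ry,r^2z)$ multiplies distances by $r$. The map $x:\Hei^n\to\R^n$ is $1$-Lipschitz, and the identity $\Hei^n\to\R^{2n+1}$ is a locally Lipschitz homeomorphism. Smooth horizontal maps from compact manifolds are Lipschitz. We also need two deeper facts.
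\begin{itemize}
\item[(H1)] (Pansu \cite{Pa}) Let $F$ be an $L$-Lipschitz map from a cube in $\R^\ell$ to $\Hei^n$. For almost every $p$ there is an $L$-Lipschitz homomorphism $A:\R^\ell\to\Hei^n$ with
\[
\operatorname{dist}\big(F(p+h),F(p)A(h)\big)=o(|h|).
\]
The image of $A$ is a horizontal subgroup, isometric to a Euclidean space of dimension at most $n$.
\item[(H2)] (Magnani \cite{Ma}) $\Hei^n$ is \textbf{purely $(n+1)$-unrectifiable}: every Lipschitz image of a subset of $\R^{n+1}$ has zero $(n+1)$-dimensional Hausdorff measure.
\end{itemize}

\begin{lemma}\label{lem:front}
The front of a ball of radius $r$ in $\Hei^n$ has Lebesgue measure $c_nr^{n+2}$, for a constant $c_n<\infty$.
\end{lemma}

\begin{proof}
A left translation acts on fronts by a map $(x,z)\mapsto(x+a,z+c+b\cdot x)$, which preserves measure. The dilation by $r$ acts by $(x,z)\mapsto(rx,r^2z)$.
\end{proof}

\begin{example}\label{ex:whitney}
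The \textbf{Whitney sphere} is the map $S^n\to\Hei^n$ given, for $(s_0,s)\in S^n\subseteq\R\times\R^n$, by
\[
(s_0,s)\longmapsto\big(s,\,-s_0s,\,s_0^3/3\big).
\]
It is horizontal, since $s_0^2\,ds_0=-s_0\,s\cdot ds$. Its front is a homeomorphism onto the boundary of
\[
O:=\{(x,z):|x|<1,\ 3|z|<(1-|x|^2)^{3/2}\}.
\]
For $q=(b,c)\in\R^{n+1}$, left translation by $(b,0,c)$ gives a sphere whose front bounds $O+q$. We make it into a based Lipschitz map $\phi_q:S^n\to\Hei^n$ by joining it to the origin with a horizontal path, and precomposing with a Lipschitz map $S^n\to I\vee S^n$ that has degree one on the sphere. As $n\geq 2$, the path affects neither integrals of $n$-forms nor winding numbers of the front.
\end{example}

We can now name the classes that appear in Theorem \ref{thmA}.

\begin{definition}\label{def:classes}
Set $q_i:=(3ie_1,0)\in\R^n\times\R$ for $i=2,\dots,j$, where $e_1$ is a unit vector. For $c\in\R$, consider the map
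\[
\Phi_c:=\phi_{(0,c)}\vee\phi_{q_2}\vee\dots\vee\phi_{q_j}
\]
from a wedge of $j$ spheres to $\Hei^n$. We define
\[
\xi_c:=\Phi_{c*}\wb(\iota_1,\dots,\iota_j)\in\pi_m^{\Lip}(\Hei^n).
\]
For $\gamma\in\pi_k(S^m)$ we write $\xi_c\gamma:=\Phi_{c*}\big(\wb(\iota_1,\dots,\iota_j)\circ\gamma\big)\in\pi_k^{\Lip}(\Hei^n)$.
\end{definition}

\section{Higher holonomy along Lipschitz maps}\label{sect:holonomy}

In this section $(X,*)$ is a pointed metric space and $\rho:X\to\R^N$ is a locally Lipschitz map. For $X=\Hei^n$ we take $\rho$ to be the identity.

\subsection{Iterated integrals and Stokes's theorem}

Let $\omega=(\omega_1,\dots,\omega_j)$ be smooth $n$-forms on $\R^N$. Take a graded vector space with a basis $\mathsf e_0,\dots,\mathsf e_j$, where $\mathsf e_i$ has degree $i(n-1)$. Let $T_i$ send $\mathsf e_i$ to $\mathsf e_{i-1}$ and the other basis vectors to zero. Then
\[
D:=d+\sum_i\omega_i\otimes T_i
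\]
is a connection on a trivial graded vector bundle over $\R^N$, in the sense of \cite{HP}. Its curvature is
\begin{equation}\label{eq:curvature}
D^2=\sum_i d\omega_i\otimes T_i+\sum_i\pm(\omega_i\wedge\omega_{i+1})\otimes T_iT_{i+1}.
\end{equation}
We need only the component of its higher parallel transport that takes $\mathsf e_j$ to $\mathsf e_0$. Since \cite{HP} treats smooth maps, we define this component directly and prove the case of Stokes's theorem that we use.

\begin{definition}
A \textbf{Lipschitz family of loops} over a compact polyhedron $K$ is a Lipschitz map $U:K\times I\to X$ with $U(v,0)=U(v,1)=*$ for all $v$. For $t\in\Delta^j$ we set $U_i(v,t):=\rho(U(v,t_i))$. If $K$ is an oriented manifold of dimension $m-1$, possibly with boundary, the \textbf{holonomy} of $U$ is
\[
\tau_\omega(U):=\int_{K\times\Delta^j}U_1^*\omega_1\wedge\dots\wedge U_j^*\omega_j.
\]
\end{definition}

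The integrand is a bounded measurable form of degree $jn=\dim(K\times\Delta^j)$, by Rademacher's theorem. The Lipschitz families over standard simplices span a subcomplex $L_\bullet(X)$ of the singular chain complex of $\Omega X$, and $\tau_\omega$ is a cochain of degree $m-1$ on it.

\begin{proposition}[Stokes's theorem]\label{prop:stokes}
For a Lipschitz family $U$ over an $m$-simplex $K$,
\begin{align*}
\tau_\omega(\partial U)&=\sum_{i=1}^j\pm\int_{K\times\Delta^j}U_1^*\omega_1\wedge\dots\wedge U_i^*d\omega_i\wedge\dots\wedge U_j^*\omega_j\\
&\quad+\sum_{i=1}^{j-1}\pm\int_{K\times\{t_i=t_{i+1}\}}U_1^*\omega_1\wedge\dots\wedge U_i^*(\omega_i\wedge\omega_{i+1})\wedge\dots\wedge U_j^*\omega_j.
\end{align*}
\end{proposition}

\begin{proof}
The map $(U_1,\dots,U_j):K\times\Delta^j\to(\R^N)^j$ is Lipschitz. Apply Stokes's theorem for Lipschitz maps \cite[4.1.14 and 4.1.25]{Fe} to it and to the form $\omega_1\times\dots\times\omega_j$. The interior term is the first sum. The faces in $\partial K\times\Delta^j$ give $\tau_\omega(\partial U)$. The faces $t_1=0$ and $t_j=1$ give zero, because $U_1$, respectively $U_j$, is constant there. On the face $t_i=t_{i+1}$ we have $U_i=U_{i+1}$, and these faces give the second sum.
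\end{proof}

Each term on the right contains a component of the curvature \eqref{eq:curvature}, and all of these components have degree greater than $n$.

\begin{corollary}\label{cor:cocycle}
If $X$ is purely $(n+1)$-unrectifiable, then $\tau_\omega$ is a cocycle on $L_\bullet(X)$, and it induces a homomorphism $\pi_m^{\Lip}(X)\to\R$.
\end{corollary}

\begin{proof}
Let $U$ be as in Proposition \ref{prop:stokes}, and restrict $\rho U$ to an $(n+1)$-plane parallel to a coordinate plane. The image has zero $(n+1)$-dimensional measure, so the Jacobian of the restriction vanishes almost everywhere by the area formula. By Fubini's theorem, all $(n+1)$-minors of the derivative of $\rho U$ vanish almost everywhere on $K\times I$. Hence $\rho U$ pulls back every form of degree greater than $n$ to zero almost everywhere.

On each of the domains of integration in Proposition \ref{prop:stokes}, null sets have null preimages under $(v,t)\mapsto(v,t_i)$. So all the integrands vanish almost everywhere, and $\tau_\omega(\partial U)=0$.

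After triangulating $I^{m-1}$, a Lipschitz map $(I^m,\partial I^m)\to(X,*)$ becomes a cycle modulo constant families, and a Lipschitz homotopy becomes a homology modulo constant families. Finally, $\tau_\omega$ vanishes on constant families, and it is additive under concatenation in the first coordinate.
\end{proof}

\subsection{Holonomy on a wedge of spheres}

\begin{definition}\label{def:independent}
Based Lipschitz maps $\phi_1,\dots,\phi_r:S^n\to X$ are \textbf{independent} if, for some locally Lipschitz $\rho:X\to\R^N$, the functionals
\[
\omega\longmapsto\int_{S^n}(\rho\phi_a)^*\omega
\]
on smooth $n$-forms are linearly independent over $\R$.
\end{definition}

\begin{theorem}\label{thm:rational}
Let $X$ be purely $(n+1)$-unrectifiable, let $\phi_1,\dots,\phi_r$ be independent, and let $\phi:W\to X$ be their wedge. Let $k\geq 2$. If $\beta\in\pi_k(W)$ has $\hur\beta\neq0$, then $\phi_*\beta$ has infinite order. In particular, $\phi_*\otimes\Q$ is injective.
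\end{theorem}

\begin{proof}
By (T1), we have $k=j(n-1)+1$ for some $j\geq 1$, and some monomial $u_{b_1}\cdots u_{b_j}$ has a non-zero coefficient $\nu$ in $\hur\beta$. By independence, we can choose $n$-forms $\omega_1,\dots,\omega_j$ with
\[
\int_{S^n}(\rho\phi_a)^*\omega_i=\delta_{a,b_i}.
\]

A singular simplex of $\Omega W$ whose faces are Lipschitz families can be deformed, relative to its boundary, to a Lipschitz family. By induction on the dimension, it follows that $L_\bullet(W)$ computes the homology of $\Omega W$. So, by Corollary \ref{cor:cocycle}, the cochain $U\mapsto\tau_\omega(\phi U)$ defines a functional on $H_{k-1}(\Omega W)$. Its value on $\hur\beta$ is $\tau_\omega(\phi_*\beta)$.

We evaluate this functional on a monomial $u_{a_1}\cdots u_{a_j}$, following Chen \cite{Ch}. The monomial is represented by a Lipschitz family $U$ over $(S^{n-1})^j$. On the interval $J_l:=[\frac{l-1}{j},\frac lj]$, the loop $U(v,\cdot)$ depends only on $v_l$, and the resulting map $S^{n-1}\times J_l\to W$ covers the $a_l$th sphere with degree $\pm1$.

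Consider the part of $\Delta^j$ where some $J_l$ contains none of the $t_i$. There $(U_1,\dots,U_j)$ does not depend on $v_l$. Since $n-1\geq 1$, the top-degree integrand vanishes on this part. What remains is $J_1\times\dots\times J_j$, up to a null set, and Fubini's theorem gives
\[
\tau_\omega(\phi U)=\pm\prod_{i=1}^j\int_{S^n}(\rho\phi_{a_i})^*\omega_i=\pm\prod_{i=1}^j\delta_{a_i,b_i}.
\]
Therefore $\tau_\omega(\phi_*\beta)=\pm\nu\neq0$. The last claim follows from (T3).
\end{proof}

\begin{corollary}\label{cor:free}
The classes $\xi_c\in\pi_m^{\Lip}(\Hei^n)$, for $c\in\R$, are linearly independent over $\Z$.
\end{corollary}

\begin{proof}
Let $C\subseteq\R$ be finite. We claim that the spheres $\phi_{(0,c)}$, for $c\in C$, together with $\phi_{q_2},\dots,\phi_{q_j}$, are independent. Given a non-trivial linear combination of them, choose a Whitney sphere occurring in it whose top point, the image of $s_0=1$, is highest. No other Whitney sphere in the combination passes through that point. So the combination does not vanish on $\chi\,dx_1\wedge\dots\wedge dx_n$, where $\chi$ is a bump function with small support around the point.

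A non-trivial integer combination of the $\xi_c$, for $c\in C$, is the image of a class $\beta$ in the wedge of all these spheres. Distinct $\xi_c$ involve distinct first spheres, so $\hur\beta\neq0$ by \eqref{eq:bracket} and (T1). Now apply (H2) and Theorem \ref{thm:rational}.
\end{proof}

\section{Holonomy with values in the homotopy groups of spheres}\label{sect:refined}

The construction in this section is motivated by a singular choice of the connection $D$. Let $\omega_i$ be Poincar\'e dual to the preimage under $\Pi$ of a vertical ray $R_i\subseteq\R^{n+1}$. Its differential is concentrated on the Legendrian plane over the endpoint of $R_i$. The holonomy then counts, with signs, the loops in a family whose fronts cross $R_1,\dots,R_j$ in this order. We will express this count as a degree.

\subsection{The refined holonomy}

\begin{definition}
A tuple $P=(P_1,\dots,P_j)$ of points $P_i=(b_i,c_i)\in\R^n\times\R$ is \textbf{admissible} if $b_1,\dots,b_j$ are distinct and non-zero. We set
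\[
Y_P:=\R^{n+1}\setminus\{P_1,\dots,P_j\},\qquad R_i:=\{b_i\}\times[c_i,\infty),
\]
and we base $Y_P$ at the origin. For a loop $\lambda=(x,z)$ in $\R^{n+1}$ based at the origin, we define $\Psi_P(\lambda):\Delta^j\to\R^{jn}\times\R$ by
\[
\Psi_P(\lambda)(t):=\Big(x(t_1)-b_1,\ \dots,\ x(t_j)-b_j,\ \min_i\big(z(t_i)-c_i\big)\Big).
\]
\end{definition}

Let $R:=\{0\}\times[0,\infty)\subseteq\R^{jn}\times\R$. The following properties are immediate.
\begin{itemize}
\item[(P1)] $\Psi_P(\lambda)(t)\in R$ if and only if $\lambda(t_i)\in R_i$ for all $i$.
\item[(P2)] This never happens for $t\in\partial\Delta^j$, because $P$ is admissible.
\item[(P3)] $\Psi_P(\lambda)(t)=0$ only if $x(t_i)=b_i$ for all $i$ and $z(t_a)=c_a$ for some $a$. In particular, this never happens if $\lambda$ lies in $Y_P$.
\end{itemize}
Thus $\Psi_P$ is a continuous map from $\Omega Y_P$ to the space $\M$ of maps of pairs
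\[
(\Delta^j,\partial\Delta^j)\longrightarrow(\R^{jn+1}\setminus\{0\},\ \R^{jn+1}\setminus R).
\]
The set $\R^{jn+1}\setminus R$ is star-shaped, so restriction to $\partial\Delta^j$ fibers $\M$ over a contractible space. Hence $\M$ is weakly equivalent to the fiber, that is, to $\Omega^jS^{jn}$. In particular $\M$ is connected and simple, so its base point plays no role.

\begin{definition}
For $k\geq 2$, the \textbf{refined holonomy} is the homomorphism induced by $\Psi_P$:
\[
h_P:\pi_k(Y_P)\cong\pi_{k-1}(\Omega Y_P)\longrightarrow\pi_{k-1}(\M)\cong\pi_{k+j-1}(S^{jn}).
\]
\end{definition}

The space $Y_P$ is homotopy equivalent to a wedge of $j$ spheres. We write $\iota_i\in\pi_n(Y_P)$ for the class of a small sphere around $P_i$. For $\ell\geq 3$, we write $\eta$ for the non-zero element of $\pi_{\ell+1}(S^\ell)\cong\Z/2$. It is a suspension of the Hopf map.

\begin{proposition}\label{prop:value}
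Let $\wb:=\wb(\iota_1,\dots,\iota_j)$. Then $h_P(\wb)=\pm1\in\pi_{jn}(S^{jn})\cong\Z$. If $m\geq 3$, then $h_P(\wb\circ\eta)=\eta\neq 0$.
\end{proposition}

\begin{proof}
A map from a closed oriented $(m-1)$-manifold $K$ to $\M$ is a map of pairs defined on $(K\times\Delta^j,K\times\partial\Delta^j)$. It has a degree, which is the intersection number with $R$. The degree extends to a homomorphism $H_{m-1}(\M)\to\Z$, and on spherical classes this is the isomorphism $\pi_{m-1}(\M)\cong\Z$. So we can compute $h_P(\wb)$ from the monomials in \eqref{eq:bracket}.

The rays $R_i$ are disjoint and have codimension $n\geq 2$. So $\iota_i$ can be represented by a family of loops $S^{n-1}\times I\to Y_P$ that misses $R_l$ for $l\neq i$ and meets $R_i$ at one point, where it is smooth and transverse to $R_i$. The monomial $u_{\sigma(1)}\cdots u_{\sigma(j)}$ is represented over $(S^{n-1})^j$ by concatenating these families in the order $\sigma$.

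By (P1), a preimage of $R$ requires a loop that crosses $R_1,\dots,R_j$ in this order. There is none if $\sigma\neq\mathrm{id}$. If $\sigma=\mathrm{id}$, there is exactly one preimage. Near it the last coordinate of $\Psi_P$ is positive, and the first $jn$ coordinates form a product of $j$ local diffeomorphisms. The degree is therefore $\pm1$, which proves the first claim.

If $m\geq 3$, then $\eta\in\pi_{m+1}(S^m)$ is the suspension of a class $\eta'\in\pi_m(S^{m-1})$. The adjoint of $\wb\circ\eta$ is the adjoint of $\wb$ precomposed with $\eta'$. Hence $h_P(\wb\circ\eta)=\pm h_P(\wb)\circ\Sigma^j\eta'=\eta$.
\end{proof}

\subsection{A Sard-type lemma}

A homotopy in $\Hei^n$ may well cross the Legendrian planes $\Pi^{-1}(P_i)$. By (P3), this matters only if one and the same loop crosses one of the planes and also passes over all the other $b_i$. Such loops correspond to the curvature terms in Proposition \ref{prop:stokes}. We now show that they do not occur for generic $P$.

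\begin{lemma}\label{lem:sard}
Let $F=(x,y,z):I^k\times I\to\Hei^n$ be a map, and assume that either
\begin{enumerate}
\item $F$ is $\alpha$-H\"older and $k+j<\alpha(jn+2)$, or
\item $F$ is Lipschitz and $k+j=jn+2$.
\end{enumerate}
Then, for each $a=1,\dots,j$, the image of the map $G_a:I^k\times I^j\to\R^{jn+1}$,
\[
G_a(v,t):=\big(x(v,t_1),\dots,x(v,t_j),z(v,t_a)\big),
\]
has measure zero.
\end{lemma}

\begin{proof}
We denote Lebesgue measure by $|\cdot|$. The constants $C$ depend only on $n$, $j$, $k$ and the H\"older norm of $F$. In case (2) we set $\alpha=1$.

Let $B$ be the ball of radius $r$ around $(v,t)$ in $I^{k+j}$, and let $B_i$ be the ball of radius $r$ around $(v,t_i)$ in $I^{k+1}$. After reordering coordinates,
\[
G_a(B)\subseteq\Pi F(B_a)\times\prod_{i\neq a}x(B_i).
\]
Each $x(B_i)$ has diameter at most $Cr^\alpha$, so
\begin{equation}\label{eq:product}
|G_a(B)|\leq Cr^{\alpha n(j-1)}\,|\Pi F(B_a)|.
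\end{equation}
The set $F(B_a)$ lies in a ball of radius $Cr^\alpha$, and Lemma \ref{lem:front} gives
\begin{equation}\label{eq:crude}
|G_a(B)|\leq Cr^{\alpha(jn+2)}.
\end{equation}
In case (1), we cover $I^{k+j}$ by $Cr^{-(k+j)}$ balls of radius $r$ and let $r\to0$.

In case (2), the exponent in \eqref{eq:crude} is the dimension of the domain, so $G_a$ takes null sets to null sets. Fix $0<\epsilon<1$. By Fubini's theorem, for almost every $(v,t)$ the conclusion of (H1) holds at $(v,t_a)$. At such a point and for all small $r$, the set $F(B_a)$ lies within distance $\epsilon r$ of an isometrically embedded Euclidean disc of radius $Cr$ and dimension at most $n$. It is therefore covered by $C\epsilon^{-n}$ balls of radius $2\epsilon r$. Lemma \ref{lem:front} and \eqref{eq:product} now give
\[
|G_a(B)|\leq Cr^{n(j-1)}\,\epsilon^{-n}(\epsilon r)^{n+2}=C\epsilon^2r^{k+j}.
\]
By Vitali's covering theorem, almost all of $I^{k+j}$ is covered by countably many disjoint balls that lie in the open cube and satisfy this estimate. The rest has null image. Hence $|G_a(I^{k+j})|\leq C\epsilon^2$, and $\epsilon$ was arbitrary.
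\end{proof}

\begin{theorem}\label{thm:invariance}
Let $P$ be admissible, let $k\geq 2$, and let $f:(I^k,\partial I^k)\to(\Hei^n,0)$ be a map whose front lies in $Y_P$. If $f$ has a null-homotopy relative to $\partial I^k$ that satisfies (1) or (2) of Lemma \ref{lem:sard}, then $h_P(\Pi f)=0$.
\end{theorem}

\begin{proof}
Write the null-homotopy as a family of loops $F:I^k\times I\to\Hei^n$, where the homotopy parameter is one of the coordinates of $v\in I^k$. By Lemma \ref{lem:sard}, for almost every tuple $P'=((b_i',c_i'))_i$ and for all $a$, the point $(b'_1,\dots,b'_j,c'_a)$ is not in the image of $G_a$.

The front of $f$ is compact. So we can choose such a $P'$ close enough to $P$ that all tuples on the segment between them are admissible and miss this front. Moving along the segment gives a homotopy of maps to $\M$, so $h_P(\Pi f)=h_{P'}(\Pi f)$.

By (P3) and the choice of $P'$, none of the maps $\Psi_{P'}(\Pi F(v,\cdot))$ takes the value $0$. By (P2), they all belong to $\M$. They form a null-homotopy of the map representing $h_{P'}(\Pi f)$.
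\end{proof}

\subsection{Torsion classes}

\begin{theorem}\label{thm:torsion}
If $m\geq 3$, the classes $\xi_c\eta\in\pi_{m+1}^{\Lip}(\Hei^n)$, for $c\in\R$, have order two and are linearly independent over $\Z/2$.
\end{theorem}

\begin{proof}
The map $\gamma\mapsto\xi_c\gamma$ is a homomorphism and $2\eta=0$, so $2\,\xi_c\eta=0$. Let $C\subseteq\R$ be finite and non-empty, with largest element $c_*$. Represent $\sum_{c\in C}\xi_c\eta$ by a Lipschitz map $f$ whose image lies in the images of the $\Phi_c$, for $c\in C$.

Choose $P_1$ in $O+(0,c_*)$ and outside the closure of $O+(0,c)$ for all other $c\in C$. This holds on an open set near the top of $O+(0,c_*)$. For $i\geq 2$, choose $P_i$ in $O+q_i$. The fronts of the $\Phi_c$ are Lipschitz images of $n$-dimensional complexes, so they are null sets in $\R^{n+1}$. We can therefore arrange that $P$ is admissible and misses them.

By the Hurewicz theorem, a class in $\pi_n(Y_P)$ is determined by its winding numbers around the $P_i$. Thus the front of $\phi_{(0,c_*)}$ represents $\pm\iota_1$, the front of $\phi_{q_i}$ represents $\pm\iota_i$, and the front of $\phi_{(0,c)}$ represents zero for the other $c\in C$. It follows that $\Pi f$ represents $\wb(\iota_1,\dots,\iota_j)\circ\eta$. By Proposition \ref{prop:value}, $h_P(\Pi f)\neq0$.

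For $k=m+1$ we have $k+j=jn+2$. So Theorem \ref{thm:invariance} shows that $f$ has no Lipschitz null-homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The two statements are Corollary \ref{cor:free} and Theorem \ref{thm:torsion}. For $n=2$, the first one covers all $k\geq 2$. For $n=3$, the first covers the odd $k\geq 3$ and the second the even $k\geq 4$. The groups with $k<n$ vanish by \cite{WY1}.
\end{proof}

\section{Consequences and limits of the construction}\label{sect:consequences}

\subsection{H\"older and Sobolev maps}

If $P$ is chosen as in the proof of Theorem \ref{thm:torsion} with $C=\{0\}$, then the front of $\xi_0$ represents $\pm\wb(\iota_1,\dots,\iota_j)$, and its refined holonomy is $\pm1$. This makes sense for every $m$. We fix such a $P$.

\begin{corollary}\label{cor:holder}
If $\frac{jn+1}{jn+2}<\alpha\leq1$, then $\xi_0$ has infinite order in $\pi_m^\alpha(\Hei^n)$.
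\end{corollary}

\begin{proof}
Every non-zero multiple of $\xi_0$ has non-zero refined holonomy. Since $m+j=jn+1<\alpha(jn+2)$, Theorem \ref{thm:invariance} applies.
\end{proof}

As in \cite{DHLT}, we define $W^{1,p}(B^d,\Hei^n)$ and its topology through an isometric embedding $\Hei^n\subseteq\ell^\infty$. Here $B^d$ is the unit ball of $\R^d$.

\begin{corollary}\label{cor:sobolev}
Let $k=m$, or let $k=m+1$ and $m\geq 3$. If $k<p<k+1\leq d$, then Lipschitz maps are not dense in $W^{1,p}(B^d,\Hei^n)$.
\end{corollary}

\begin{proof}
Let $f:S^k\to\Hei^n$ be a based Lipschitz map that factors through $\Phi_0$ and represents $\xi_0$ or $\xi_0\eta$. We first show that no map $g$ uniformly close to $f$ extends to a Lipschitz map on the $(k+1)$-ball. After a small left translation we may assume that $g$ is based. Its front is then homotopic to that of $f$ in $Y_P$, so $h_P(\Pi g)\neq0$. A Lipschitz extension would give a based Lipschitz null-homotopy, by contracting the ball linearly to the base point. This contradicts Theorem \ref{thm:invariance}.

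For $(\zeta,\zeta')\in\R^{k+1}\times\R^{d-k-1}$, set $u(\zeta,\zeta'):=f(\zeta/|\zeta|)$. This map is in $W^{1,p}(B^d,\Hei^n)$, because $p<k+1$. Suppose that Lipschitz maps $u_i$ converge to $u$. Then the real functions $\operatorname{dist}(u_i,u)$ tend to zero in $W^{1,p}(B^d)$. By Fubini's theorem, a subsequence tends to zero in $W^{1,p}$ on some $k$-sphere $\{|\zeta|=r,\ \zeta'=\mathrm{const}\}$ in $B^d$. Since $p>k$, the convergence on this sphere is uniform. But each $u_i$ is Lipschitz on the ball that the sphere bounds, which contradicts the first paragraph.
\end{proof}

These two corollaries prove Theorem \ref{thmC}.

\subsection{Higher stems}

One could try to reach further degrees by replacing $\eta$ with other elements of the homotopy groups of spheres. Wenger and Young \cite{WY2} proved that every composition of Lipschitz maps $S^k\to S^n\to\Hei^n$ extends to a Lipschitz map on the ball if $n+2\leq k\leq 2n-2$. Their theorem shows that this attempt fails in the next stems.

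\begin{proposition}\label{prop:stems}
Let $0\leq s\leq n-2$ and $0\neq\gamma\in\pi_{m+s}(S^m)$. Then $\xi_c\gamma\neq0$ if and only if $s\leq1$.
\end{proposition}

\begin{proof}
The cases $s=0$ and $s=1$ follow from Corollary \ref{cor:free} and Theorem \ref{thm:torsion}. Let $s\geq2$. By Freudenthal's theorem, $\gamma$ is an iterated suspension of a class $\gamma'\in\pi_{n-1+s}(S^{n-1})$. By \cite{WY2}, the composition of $\phi_{(0,c)}$ with a Lipschitz representative of $\Sigma\gamma'$ extends to a Lipschitz map on $B^{n+s+1}$. For $j=1$ this is the claim.

For $j\geq 2$, set $\wb':=\wb(\iota_2,\dots,\iota_j)$. Naturality of Whitehead products under suspensions \cite[Ch.~X]{Wh} gives
\[
[\iota_1,\wb']\circ\gamma=\pm[\iota_1\circ\Sigma\gamma',\wb'].
\]
So $\pm\xi_c\gamma$ is the image of the Whitehead product of the two inclusions under a Lipschitz map $S^{n+s}\vee S^{m-n+1}\to\Hei^n$. This map extends to a Lipschitz map on $B^{n+s+1}\vee S^{m-n+1}$, where the Whitehead product is trivial.
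\end{proof}

\begin{remark}
Proposition \ref{prop:stems} concerns particular classes and does not show that any group vanishes. For $n\geq4$, it remains open whether $\pi_k^{\Lip}(\Hei^n)$ is zero when $k>n$ and $k\not\equiv1,2$ modulo $n-1$. The first such group is $\pi_6^{\Lip}(\Hei^4)$.
\end{remark}

\end{document}
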